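\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\NN}{{\bf N}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Npr}{N_{\rm pr}}
\newenvironment{pf}[1][Proof]
 {\par\noindent{\sl #1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf The Asymptotic Complexity of \\
Smooth Projective Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest number of primitive collections of a smooth
projective toric variety of Picard number $p$ is $2^p-O(2^{p/2})$.
The main step is a construction with at least
$(2^{\lfloor p/2\rfloor}-1)(2^{\lceil p/2\rceil}-1)$ primitive
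collections, which raises the exponential lower bound of S.~Ho\c{s}ten
to the exact asymptotic value. We also prove the upper bound $2^p-p$ and
show that it is attained for $p\le 5$. The same asymptotic formula holds
for smooth complete toric varieties and for smooth toric Fano varieties.
\end{abstract}

\section{Introduction}

\noindent
The subject of this paper is the following question, which goes back to
V.V.~Batyrev \cite{Bat}:

\vskip 0.3cm
\noindent
{\bf Question:} {\sl How many primitive collections can a complete regular
$d$-dimensional fan with $n$ generators have, in terms of $p=n-d$?}

\vskip 0.3cm
\noindent
Let $N(p)$ be the maximum over all such fans, and let $\Npr(p)$ be the
maximum over the projective ones. In Sections 2 and 3 we determine both
functions asymptotically.

\begin{theorem}\label{main}
For every $p\ge 1$,
$$
(2^{\lfloor p/2\rfloor}-1)(2^{\lceil p/2\rceil}-1)\ \le\ \Npr(p)\ \le\ 2^p-p ,
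$$
and $\Npr(p)\le N(p)<2^p$. In particular, both $\Npr(p)$ and $N(p)$ are
equal to $2^p-O(2^{p/2})$. For $p\le 5$ we have $\Npr(p)=2^p-p$.
\end{theorem}

\noindent
Batyrev conjectured that $N(p)$ is finite and asked whether it can exceed
$(p-1)(p+2)/2$ for $p>1$. Ho\c{s}ten \cite{Hos} gave projective fans with
more than $2^{p/2}$ primitive collections. His proof in fact yields
$\binom{2k-1}{k}\binom{2k+1}{k+1}$ of them for $p=4k-1$, which is of order
$2^p/p$. The del Pezzo varieties of Voskresenski\u{\i} and Klyachko
\cite{VK} have $\binom{p}{p/2}+p-1$ primitive collections for even
$p\ge4$, which is of order $2^p/\sqrt p$; see \cite{LP} for the primitive
collections of the more general Klyachko varieties. Choi and Park
\cite{CP} proved the finiteness conjecture, by reducing it to spheres with
fewer than $2^p$ vertices. Complete regular fans are classified for
$p\le3$ in \cite{Kle}, \cite{Bat}, and for $p=4$ by Choi, Jang and
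Vall\'ee \cite{CJV}, who also study their numbers of primitive
collections. So among the exact values $1,2,5,12,27$ in
Theorem~\ref{main} we claim only the last as new. We do not determine the
exact value for $p\ge6$. In the last section we carry the lower bound over
to Fano varieties and to Gr\"obner bases.

\vskip 0.3cm
\noindent
We write $[n]=\{1,\ldots,n\}$. A fan $\Delta$ in $\R^d$ is {\it complete}
if its support is $\R^d$, and {\it regular} if each of its cones is
spanned by part of a basis of $\Z^d$. Its {\it generators}
$a_1,\ldots,a_n$ are the primitive lattice vectors on its rays. A complete
regular fan defines a smooth complete toric variety of Picard number
$p=n-d$. This variety is projective exactly when $\Delta$ is a
{\it coherent} triangulation of its generators, that is, when the maximal
cones are the domains of linearity of a convex function \cite{Oda}. We then
call $\Delta$ {\it projective}.

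\begin{definition}
A set $F\subseteq[n]$ is a {\bf face} of $\Delta$ if the $a_i$, $i\in F$,
are the generators of a cone of $\Delta$. A {\bf primitive collection} is
an inclusion-minimal subset of $[n]$ which is not a face.
\end{definition}

\noindent
If $\Delta$ is complete and regular, then every $v\in\Z^d$ can be written
in exactly one way as $v=\sum z_ia_i$ with $z\in\NN^n$ supported on a
face. We call $z$ the {\it normal form} of $v$. A {\it relation} is a
vector $r\in\Z^n$ with $\sum r_ia_i=0$.

\begin{definition}
The {\bf primitive relation} of a primitive collection $P$ is
$r_P={\bf 1}_P-z$, where ${\bf 1}_P$ is the incidence vector of $P$ and $z$
is the normal form of $\sum_{i\in P}a_i$.
\end{definition}

\section{Asymptotically sharp lower bound}

\noindent
Following \cite{Hos}, we describe our fans on the Gale dual side. Let
$B=(b_1,\ldots,b_n)$ be a list of integral linear forms on $\Z^p$ which
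generate the dual lattice, and put $Bu=(b_1(u),\ldots,b_n(u))$. There is an
exact sequence
$$
0\longrightarrow\Z^p\stackrel{B}{\longrightarrow}\Z^n
\stackrel{A}{\longrightarrow}\Z^d\longrightarrow0,\qquad d=n-p,
$$
and we let $a_1,\ldots,a_n$ be the columns of $A$. A real linear form
$\omega$ is {\it generic} if it vanishes at no nonzero point of $\Z^p$. We
write $\pos$ for the positive hull, and use Gale duality in the following
form.

\begin{proposition}\label{gale}
{\rm (\cite{BGS}; see also \cite[Proposition 2.2]{Hos})}
Let $\omega\in\pos(B)$ be generic. Then the sets $F\subseteq[n]$ with
$\omega\in\pos(b_i:i\notin F)$ are the faces of a coherent triangulation of
the vector configuration $a_1,\ldots,a_n$.
\end{proposition}

\noindent
In \cite{Hos} this triangulation is a regular fan because $B$ is
unimodular. We replace unimodularity by a condition modulo $2$. Put
$$
P(u)=\{i: b_i(u)>0\},\qquad
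U=\{u\in\Z^p:\ \omega(u)>0,\ \ b_i(u)\le1\mbox{ for all }i\}.
$$

\begin{definition}
A pair $(B,\omega)$ with $\omega$ generic is {\bf admissible} if
\begin{itemize}
\item[{\rm (A1)}] some $u\in\Z^p$ has $b_i(u)>0$ for all $i$,
\item[{\rm (A2)}] $U$ meets every nonzero class of $\Z^p/2\Z^p$,
\item[{\rm (A3)}] $P(u)$ has at least two elements for every $u\in U$.
\end{itemize}
\end{definition}

\noindent
Condition (A2) is a one-sided relative of Ghouila-Houri's criterion for
total unimodularity (\cite{Schr}, Theorem 19.3).

\begin{lemma}\label{halve}
Assume {\rm (A2)}. For every $u\in\Z^p$ with $\omega(u)>0$ there is a
$u'\in U$ with $P(u')\subseteq P(u)$.
\end{lemma}

\begin{pf}
We use induction on $M=\max_i b_i(u)$. If $M\le1$, take $u'=u$. Otherwise
choose $r\in U\cup\{0\}$ congruent to $u$ modulo $2$, and put
$v=(u+r)/2\in\Z^p$. Then $\omega(v)>0$, and $b_i(v)\le(M+1)/2<M$ for all
$i$. If $b_i(u)\le0$, then the integer $b_i(v)$ is at most $1/2$. Hence
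$P(v)\subseteq P(u)$, and we apply the induction hypothesis to $v$.
\end{pf}

\begin{proposition}\label{criterion}
If $(B,\omega)$ is admissible, there is a complete regular projective fan
$\Delta(B,\omega)$ with the $n$ generators $a_1,\ldots,a_n$ whose primitive
collections are the inclusion-minimal sets among the $P(u)$, $u\in U$.
\end{proposition}

\begin{pf}
For $F\subseteq[n]$ the cone
$\{u\in\R^p: b_i(u)\le0\mbox{ for }i\notin F\}$ is spanned by lattice
points. By Lemma~\ref{halve}, $\omega$ is nonpositive on it if and only if
$F$ contains no $P(u)$ with $u\in U$. By the Farkas lemma, $\omega$ is
nonpositive on it if and only if $\omega\in\pos(b_i:i\notin F)$. Taking
$F=\emptyset$ and using (A3), we get $\omega\in\pos(B)$. So
Proposition~\ref{gale} gives a coherent triangulation whose minimal
non-faces are the minimal sets $P(u)$, $u\in U$. By (A3) every singleton is
a face. By (A1) there is a strictly positive relation among the $a_i$, so
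the triangulation is a complete fan.

It remains to prove regularity. Being generic, $\omega$ lies in the
interior of $\pos(B)$, so $\omega=\sum w_ib_i$ with all $w_i>0$. For
$v\in\Z^d$ consider the integer program
\begin{equation}\label{ip}
\mbox{minimize }\ w\cdot z\quad\mbox{subject to }\ Az=v,\ \ z\in\NN^n .
\end{equation}
It is feasible, because $A$ is onto and there is a strictly positive
integral relation. It has an optimal solution $z$, because $w$ is
positive. Suppose that the support of $z$ contains $P(u)$ for some
$u\in U$. All entries of $Bu$ are at most $1$, so $z-Bu$ is feasible, and
its cost is smaller by $\omega(u)>0$. This is impossible, and therefore $z$
is supported on a face. In a simplicial fan, a nonnegative expression
supported on a face is unique. So every lattice point of a maximal cone is
an integral combination of the generators of that cone, and these
generators form a basis of $\Z^d$.
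\end{pf}

\noindent
We now give the construction. Let $k,l\ge1$ and $p=k+l+1$. Denote the
coordinates on $\Z^p$ by $t,x_1,\ldots,x_k,y_1,\ldots,y_l$, and put
$$
s_j=x_1+\cdots+x_j,\qquad s_0=0,\qquad y_0=0 .
$$
Let $B$ consist of the following forms, each distinct form being listed
once:
\begin{align*}
&-x_j,\quad t+x_j,\quad t+s_j && (1\le j\le k),\\
&-y_i && (1\le i\le l),\\
&t+y_h+y_i && (1\le h<i\le l),\\
&g_{ji}=t+s_k-s_j+y_i && (0\le j\le k,\ \ 0\le i\le l).
\end{align*}
Note that $g_{k0}=t$ and $g_{ki}=t+y_i$. In particular $B$ generates the
dual lattice. There are $O(p^2)$ forms, as in \cite{Hos}. To define
$\omega$, consider the basis
$$
(\xi_1,\ldots,\xi_p)=(t,\ s_k,\ y_1,\ldots,y_l,\ -s_1,\ldots,-s_{k-1})
$$
of the dual lattice. Choose a transcendental number $\varepsilon$ with
$0<\varepsilon<1/(2k+1)$, and put
$\omega=\sum_\nu\varepsilon^\nu\xi_\nu$. This form is generic.

\vskip 0.3cm
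\noindent
We distinguish four types of vectors in $\Z^p$:
\begin{itemize}
\item[I.] $t=1$, all $x_j\in\{0,-1\}$, and all $y_i\in\{0,-1\}$.
\item[II.] $t=0$, $s_k=1$, all $s_j\in\{0,1\}$, and all $y_i\in\{0,-1\}$.
\item[III.] $t=s_k=0$, all $s_j\in\{0,1\}$, and there is an $h\in[l]$ such
that $y_i=0$ for $i<h$, $y_h=1$, and $y_i\in\{0,-1\}$ for $i>h$.
\item[IV.] $t=s_k=0$, $y=0$, and $s_j=-1$ for some $j$.
\end{itemize}
In types II and III the nonzero entries of $x$ alternate in sign, as in the
usual proof that interval matrices are totally unimodular.

\begin{lemma}\label{types}
Every element of $U$ is of one of the four types. Conversely, $U$ contains
all vectors of types {\rm I, II, III}, and all vectors of type {\rm IV}
with $s_1,\ldots,s_k\in\{0,-1\}$.
\end{lemma}

\begin{pf}
Let $u\ne0$ be a lattice point at which all forms of $B$ are at most $1$.
Then
\begin{equation}\label{box}
t\le1,\qquad -1\le x_j\le1-t,\qquad -1\le y_i\le1-t .
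\end{equation}
Put $\mu=\max(1,|t|)$. Every $|\xi_\nu(u)|$ is at most $2k\mu$, and the
first nonzero one is at least $\mu$. Since
$2k\varepsilon/(1-\varepsilon)<1$, we have $u\in U$ if and only if the
first nonzero $\xi_\nu(u)$ is positive.

Now let $u\in U$. Then $t\in\{0,1\}$, and if $t=1$ then $u$ is of type I by
(\ref{box}). Let $t=0$. Then all $s_j\le1$, and $s_k\in\{0,1\}$. If
$s_k=1$, then $g_{j0}\le1$ gives $s_j\ge0$ and $g_{0i}\le1$ gives
$y_i\le0$, so $u$ is of type II. If $s_k=0$ and $y\ne0$, then the first
nonzero entry $y_h$ equals $1$. Now $g_{jh}\le1$ gives $s_j\ge0$, and
$t+y_h+y_i\le1$ gives $y_i\le0$ for $i>h$, so $u$ is of type III. If
$s_k=0$ and $y=0$, then the first nonzero $s_j$ is negative. It equals $-1$
because $g_{j0}\le1$, so $u$ is of type IV.

For each vector in the converse statement, the first nonzero $\xi_\nu$ is
positive. So we need only check that all forms of $B$ are at most $1$. This
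is clear in type I, since each form other than $-x_j$ and $-y_i$ is $t$
plus a sum of nonpositive coordinates. In the other cases $t=0$,
$s_j\le1$, $|x_j|=|s_j-s_{j-1}|\le1$ and $|y_i|\le1$, and at most one $y_i$
is positive. This settles all forms but the $g_{ji}$. For these, we have
$s_k-s_j\le1$ and $y_i\le0$ in types II and IV, while $s_k-s_j\le0$ and
$y_i\le1$ in type III.
\end{pf}

\begin{lemma}\label{adm}
The pair $(B,\omega)$ is admissible.
\end{lemma}

\begin{pf}
The vector $(p,-1,\ldots,-1)$ satisfies (A1). A class modulo $2$ is
determined by the parities of $t,x,y$, or equally by those of
$t,s_1,\ldots,s_k,y$. Type I represents all classes with $t$ odd. Type II
represents those with $t$ even and $s_k$ odd. Type III represents those
with $t,s_k$ even and some $y_i$ odd. The remaining nonzero classes are
represented by the vectors of type IV with all $s_j\in\{0,-1\}$. This
proves (A2).

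For (A3) we name two forms with value $1$. In type I take $t$ and one of
$-x_1$, $t+x_1$. In type II take $g_{00}$ and one of $-y_1$, $g_{01}$. In
type III take $g_{0h}$ and $g_{kh}$. In type IV, with $s_j=-1$, take
$g_{j0}$ and $g_{j1}$.
\end{pf}

\noindent
Let $R\subseteq U$ consist of the vectors of type I with $x\ne0$ and
$y\ne0$, the vectors of type II with $y\ne0$, and all vectors of type III.
Every vector in $R$ has $y\neq0$. Its type can be read from $s_k$, which is
negative in type I, equal to $1$ in type II, and equal to $0$ in type III.

\begin{proposition}\label{minimal}
If $r\in R$, $u\in U$ and $P(u)\subseteq P(r)$, then $u=r$.
\end{proposition}

\begin{pf}
The hypothesis says that every form of $B$ which equals $1$ at $u$ also
equals $1$ at $r$. We shall use the following consequence. If $b,b'\in B$
take values in $\{0,1\}$ and add up to $1$, both at $u$ and at $r$, then
$b(u)=b(r)$. Call such a pair $(b,b')$ {\it complementary}.

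Suppose $u$ is of type I. The form $t$ shows that $r$ is of type I. The
pairs $(-x_j,\,t+x_j)$ and $(-y_i,\,g_{ki})$ are complementary, so $u=r$.

Suppose $u$ is of type II. Then $g_{00}=t+s_k$ equals $1$ at $u$, hence at
$r$. This form is nonpositive on the vectors of $R$ of types I and III, so
$r$ is of type II. The pairs $(t+s_j,\,g_{j0})$ and $(-y_i,\,g_{0i})$ are
complementary, so $u=r$.

Suppose $u$ is of type III, with $y_h(u)=1$. Then $g_{0h}$ and $g_{kh}$
equal $1$ at $u$, hence at $r$. Their difference is $s_k$, so $r$ is of
type III, and $y_h(r)=g_{kh}(r)=1$. The pairs $(t+s_j,\,g_{jh})$ for
$j\in[k]$ and $(-y_i,\,t+y_h+y_i)$ for $i>h$ are complementary, so $u=r$.

Suppose finally that $u$ is of type IV, with $s_j(u)=-1$. Then
$g_{j0},g_{j1},\ldots,g_{jl}$ all equal $1$ at $u$, hence at $r$. Since
$y_i=g_{ji}-g_{j0}$, we get $y(r)=0$, which contradicts $r\in R$.
\end{pf}

\begin{pf}[Proof of the lower bound in Theorem~\ref{main}]
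By Lemma~\ref{adm} and Proposition~\ref{criterion}, $\Delta(B,\omega)$ is a
complete regular projective fan with $n-d=p$. By
Proposition~\ref{minimal}, the sets $P(r)$, $r\in R$, are distinct
primitive collections of this fan. Counting by type, their number is
$$
(2^k-1)(2^l-1)+2^{k-1}(2^l-1)+2^{k-1}(2^l-1)\ =\ (2^{k+1}-1)(2^l-1).
$$
For $p\ge3$ take $k+1=\lceil p/2\rceil$ and $l=\lfloor p/2\rfloor$. For
$p\le2$ the asserted bound is at most $1$, and the fan of $({\bf P}^1)^p$
suffices.
\end{pf}

\section{Upper bound and small Picard numbers}

\noindent
Let $\Delta$ be any complete regular fan in $\R^d$ with $n=d+p$
generators. Its relations form a lattice $L$ of rank $p$. We count classes
in $L/2L$, as in the classical bound of Minkowski and Voronoi for the
number of facets of a parallelohedron. Reduction modulo $2$ is also used in
\cite{CP}, where it is applied to the Gale dual vectors.

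\begin{definition}
A relation $r$ is {\bf reduced} if $r_i\le1$ for all $i$ and
$\{i:r_i<0\}$ is a face of $\Delta$.
\end{definition}

\begin{lemma}\label{reduced}
There are at most $2^p$ reduced relations. Every primitive relation $r_P$
is reduced, and $\{i:(r_P)_i>0\}=P$.
\end{lemma}

\begin{pf}
Let $r$ be reduced and let $T=\{i:r_i\mbox{ is odd}\}$. Then
$r={\bf 1}_T-2m$, where $m\in\NN^n$ has support $\{i:r_i<0\}$. Thus $m$ is
the normal form of the lattice point $\frac12\sum_{i\in T}a_i$. So $r$ is
determined by $T$, and hence by its class in $L/2L$.

The second assertion amounts to \cite[Proposition 3.1]{Bat}, and we recall
the proof. Write $r_P={\bf 1}_P-z$. It is enough to show that $z_i=0$ for
all $i\in P$. Otherwise ${\bf 1}_P-e_i$ and $z-e_i$ are normal forms of the
same point for some $i\in P$. Then $z={\bf 1}_P$, although $P$ is not a
face.
\end{pf}

\begin{lemma}\label{disjoint}
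Every primitive collection $P_0$ of $\Delta$ is disjoint from at least
$p-1$ primitive collections.
\end{lemma}

\begin{pf}
We may assume $p\ge2$. Put $m=|P_0|$ and $V=[n]\setminus P_0$. Since
$2\le m\le d+1$, the set $V$ is not empty. The faces of $\Delta$ form a
simplicial $(d-1)$-sphere $K$. The induced subcomplex $K_{P_0}$ is the
boundary of a simplex, hence an $(m-2)$-sphere, and the induced subcomplex
$K_V$ is a deformation retract of its complement. By Alexander duality,
$\tilde H_{d-m}(K_V;\Q)\ne0$.

Hochster's formula \cite{MS} states that the $i$-th Betti number of the
Stanley--Reisner ring $\Q[K_V]$ in multidegree ${\bf 1}_V$ is the dimension
of $\tilde H_{|V|-i-1}(K_V;\Q)$. As $|V|=d+p-m$, this number is nonzero for
$i=p-1$. On the other hand, the quotient of a polynomial ring by an ideal
with $q$ monomial generators has a free resolution of length $q$, the
Taylor resolution \cite{MS}. So $K_V$ has at least $p-1$ minimal non-faces.
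These are the primitive collections contained in $V$.
\end{pf}

\begin{pf}[Proof of the upper bounds in Theorem~\ref{main}]
By Lemma~\ref{reduced}, zero and the primitive relations are distinct
reduced relations. Hence $N(p)<2^p$.

Now let $\Delta$ be projective. Then there is a primitive collection $P_0$
with $\sum_{i\in P_0}a_i=0$ (\cite{Bat}, Proposition 3.2). For each
primitive collection $P$ disjoint from $P_0$, consider the relation
$r_P+{\bf 1}_{P_0}$. It is reduced, because $r_P$ is reduced and
nonpositive on $P_0$. It is positive on $P$, so it is not zero. If it were
a primitive relation $r_Q$, then $Q\supseteq P$, hence $Q=P$ and
${\bf 1}_{P_0}=0$, which is absurd. By Lemma~\ref{disjoint} we obtain at
least $p-1$ distinct nonzero reduced relations which are not primitive.
Therefore $\Delta$ has at most $2^p-1-(p-1)$ primitive collections.
\end{pf}

\noindent
The next proposition completes the proof of Theorem~\ref{main}.

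\begin{proposition}\label{small}
For $1\le p\le5$ there is a complete regular projective fan with $n-d=p$
which has $2^p-p$ primitive collections.
\end{proposition}

\begin{pf}
For $p=1,2$ take the fan of $({\bf P}^1)^p$. Otherwise let
$k=p-1\in\{2,3,4\}$ and use coordinates $(t,x_1,\ldots,x_k)$. Write
$x(C)=\sum_{j\in C}x_j$. Let $B$ consist of the forms $t$,
$-x_1,\ldots,-x_k$, and
$$
t+x(C),\qquad C=[m]\cup\{j\},\quad 0\le m<j\le k .
$$
These sets $C$ include all singletons and the sets $[1],\ldots,[k]$. Let
$\omega$ be a sufficiently small generic perturbation of
$$
100\,t+10x_1+9x_2+8x_3+6x_4 ,
$$
where the terms $x_j$ with $j>k$ are omitted.

We first determine $U$. Its elements satisfy $t\le1$ and
$-1\le x_j\le1-t$. If $t<0$, then $x_j\le2|t|$, which forces $\omega<0$.
For $t=1$ we get exactly the vectors $(1,-{\bf 1}_J)$ with
$J\subseteq[k]$. For $t=0$ the inequalities say that
$x\in\{0,\pm1\}^k$, and that all partial sums of $x$ which end before an
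entry $+1$ are nonpositive. Describe $x$ by the sign pattern of its nonzero
entries. With at most one plus sign, $\omega$ is positive exactly for the
patterns $(+)$ and $(+,-)$. With more plus signs, the inequalities allow
exactly
$$
(-,+,+),\qquad(-,+,+,-),\qquad(-,+,-,+),\qquad(-,-,+,+),
$$
and $\omega$ is positive exactly for the first two. So the elements of $U$
with $t=0$ are the vectors with one of the patterns
$$
(+),\qquad(+,-),\qquad(-,+,+),\qquad(-,+,+,-).
$$
There is one for each nonempty support. Thus $|U|=2^p-1$, and (A2) holds.
The vector $(p,-1,\ldots,-1)$ gives (A1). For (A3), use $t$ and one of
$-x_1$, $t+x_1$ when $t=1$. Use $t+x_j$ and $t+x([k])$ at the vector
$(0,e_j)$. At the other vectors use the forms $t+x_i$ and $-x_j$ belonging
to a plus sign and a minus sign. Hence $(B,\omega)$ is admissible.

Remove from $U$ the $k$ vectors $(1,0)$ and $(1,-e_j)$, $2\le j\le k$. Let
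$r$ be one of the $2^p-p$ remaining vectors, and let $u\in U$ satisfy
$P(u)\subseteq P(r)$. By Proposition~\ref{criterion} and the upper bound,
it suffices to show that $u=r$. If $t(u)=1$, this follows from the forms
$t$, $-x_j$ and $t+x_j$. So let $u=(0,x)$.

Suppose $r=(1,-{\bf 1}_J)$. Then $J$ contains the positions of the minus
signs of $x$, and it is disjoint from each of our sets $C$ with $x(C)=1$.
If the pattern of $x$ has odd length, then $C=[k]$ gives $J=\emptyset$. If
$x=e_i-e_j$ with $i<j$, then the sets $[i]$ and $[i]\cup\{h\}$ with $h>i$,
$h\ne j$ give $J=\{j\}$. These choices of $J$ were removed. If
$x=(-1,1,1,-1)$, then $1\in J$, while $C=[3]$ gives $1\notin J$.

Hence $r=(0,x')$. The forms $-x_j$ and $t+x_j$ show that $x'$ agrees with
$x$ on the support of $x$. Suppose $x\ne x'$. The set $C=[k]$ excludes the
case where the pattern of $x$ has odd length and that of $x'$ has even
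length. What remains is $(+)$ inside $(-,+,+)$, and $(+,-)$ inside
$(-,+,+,-)$. In both cases let $m$ be the position of the first minus sign
of $x'$, and $j$ the position of the plus sign of $x$. Then
$C=[m]\cup\{j\}$ has $x(C)=1$ and $x'(C)=0$, a contradiction.
\end{pf}

\noindent
For $p=5$ this is a fan in $\R^{10}$ with $15$ generators and $27$
primitive collections. Batyrev's quadratic expression has the value $14$.

\section{Fano varieties and integer programming}

\noindent
We close with two other forms of the lower bound and an open problem. Let
$(B,\omega)$ be admissible, and write $\omega=\sum w_ib_i$ with all
$w_i>0$. The proof of Proposition~\ref{criterion} shows that the normal
form of $v$ is the unique optimal solution of (\ref{ip}). In particular
$w\cdot r_P>0$, so every primitive relation of $\Delta(B,\omega)$ equals
$Bu$ for some $u\in U$.

\begin{theorem}
The largest number of primitive collections of a smooth toric Fano variety
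of Picard number $p$ lies between
$(2^{\lfloor p/2\rfloor}-1)(2^{\lceil p/2\rceil}-1)$ and $2^p-p$. It equals
$2^p-p$ for $p\le5$.
\end{theorem}

\begin{pf}
Fano varieties are projective, and $({\bf P}^1)^p$ is Fano. So it suffices
to modify the pairs $(B,\omega)$ of Lemma~\ref{adm} and
Proposition~\ref{small}. For these pairs $U$ is finite. Approximating $w$
by a rational vector and clearing denominators, we find positive integers
$m_i$ such that $\sum m_ib_i$ is positive on $U$. Now list each form $b_i$
exactly $m_i$ times; combinatorially this is the wedge operation used in
\cite{CP}. The new pair is admissible, with the same set $U$ and the same
inclusions among the sets $P(u)$. Hence the Picard number and the number of
primitive collections do not change. The entries of each new primitive
relation add up to $\sum m_ib_i(u)>0$ for some $u\in U$. A smooth
projective toric variety is Fano if and only if all its primitive relations
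have positive sum of entries \cite{Bat2}.
\end{pf}

\noindent
The reduced Gr\"obner basis of the toric ideal
$I_A=\langle X^\alpha-X^\beta: A\alpha=A\beta\rangle$ with respect to $w$
is a minimal test set for the programs (\ref{ip}), see \cite{St}. The
following statement sharpens Theorem 3.1 of \cite{Hos}.

\begin{theorem}
For every $p\ge3$ there are a matrix $A\in\Z^{d\times(d+p)}$ with
$\pos(A)=\R^d$ and a positive cost vector $w$ such that the initial ideal
of $I_A$ is square-free and the reduced Gr\"obner basis has at least
$(2^{\lfloor p/2\rfloor}-1)(2^{\lceil p/2\rceil}-1)$ elements.
\end{theorem}

\begin{pf}
Take $A$ and $w$ from Section 2. A monomial $X^z$ lies in the initial ideal
exactly when $z$ is not optimal in (\ref{ip}) for $v=Az$, that is, when the
support of $z$ is not a face. So the minimal generators of the initial
ideal are the monomials $\prod_{i\in P}X_i$ with $P$ a primitive
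collection. The reduced Gr\"obner basis has one element for each of them.
\end{pf}

\noindent
The condition $\pos(A)=\R^d$ is the source of the difficulty. The
unimodular Lawrence ideal of the cut lattice of the complete graph
$K_{p+1}$ has codimension $p$ and $2^p-1$ minimal generators \cite{BPS},
but the corresponding fans are not complete. For projective fans,
Theorem~\ref{main} places the deficit $2^p-\Npr(p)$ between $p$ and
$3\cdot2^{p/2}$. We have not been able to close this gap.

\begin{problem}
Find the order of growth of $2^p-\Npr(p)$. In particular, is
$\Npr(p)=2^p-p$ for some $p\ge6$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bat} V.V.~Batyrev, On the classification of smooth projective
toric varieties, {\it T\^ohoku Math. J.} {\bf 43} (1991), 569--585.

\bibitem{Bat2} V.V.~Batyrev, On the classification of toric Fano 4-folds,
{\it J. Math. Sci.} {\bf 94} (1999), 1021--1050.

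\bibitem{BPS} D.~Bayer, S.~Popescu and B.~Sturmfels, Syzygies of unimodular
Lawrence ideals, {\it J. Reine Angew. Math.} {\bf 534} (2001), 169--186.

\bibitem{BGS} L.J.~Billera, I.M.~Gelfand and B.~Sturmfels, Duality and
minors of secondary polyhedra, {\it J. Combin. Theory Ser. B} {\bf 57}
(1993), 258--268.

\bibitem{CJV} S.~Choi, H.~Jang and M.~Vall\'ee, Complete non-singular toric
varieties with Picard number 4, arXiv:2504.18134.

\bibitem{CP} S.~Choi and H.~Park, Wedge operations and torus symmetries II,
{\it Canad. J. Math.} {\bf 69} (2017), 767--789.

\bibitem{Hos} S.~Ho\c{s}ten, On the complexity of smooth projective toric
varieties, arXiv:alg-geom/9611010.

\bibitem{Kle} P.~Kleinschmidt, A classification of toric varieties with few
generators, {\it Aequationes Math.} {\bf 35} (1988), 254--266.

\bibitem{LP} N.~Lemire and J.~Palombaro, Primitive collections for Klyachko
varieties, arXiv:2611.33491.

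\bibitem{MS} E.~Miller and B.~Sturmfels, {\it Combinatorial Commutative
Algebra}, Springer, 2005.

\bibitem{Oda} T.~Oda, {\it Convex Bodies and Algebraic Geometry}, Springer,
1988.

\bibitem{Schr} A.~Schrijver, {\it Theory of Linear and Integer
Programming}, Wiley, 1986.

\bibitem{St} B.~Sturmfels, {\it Gr\"obner Bases and Convex Polytopes},
American Mathematical Society, 1996.

\bibitem{VK} V.E.~Voskresenski\u{\i} and A.A.~Klyachko, Toroidal Fano
varieties and root systems, {\it Math. USSR-Izv.} {\bf 24} (1985),
221--244.

\end{thebibliography}

\end{document}
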